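\documentclass[11pt]{article}
\usepackage[a4paper,total={160mm,245mm}]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathfrak{X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ot}{\widetilde O}
\newcommand{\ic}{\mathbf{1}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}

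\title{Scaling Limit of the $1d$ Self-repelling Brownian Polymer\\ in the Empty Environment at Polylogarithmic Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the one-dimensional Brownian polymer of Durrett and Rogers with no initial environment, for a class of smooth, compactly supported, positive definite interactions. T\'oth and Werner conjectured that it moves on the scale $t^{2/3}$, and the expected limit is the true self-repelling motion. We prove this convergence when the coupling constant on the time scale $t$ is $\beta=(\log t)^{-A}$, with $A$ large. Equivalently, the conjectured behaviour holds on time scales as long as $\exp(\beta^{-c})$, whereas the repulsion becomes dominant at time $\beta^{-4}$. The case of fixed $\beta$ remains open.

The local time of this model has no spatial Markov property, and we use no invariant measure. The main step is a linear equation for the influence of a single step of the path. It shows that the local time field has a polylogarithmic range of dependence, and that it forgets the side from which the polymer first arrived.
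\end{abstract}

\noindent{\it Key words and phrases.} Self-repelling motion, Brownian polymer, superdiffusivity, Ray--Knight theorem, universality, non-stationary initial data.

\section{Introduction and main results}

Let $V$ be an even probability density on $\R$ and let $\beta>0$. The self-repelling Brownian polymer (SRBP) moves in a potential which it builds itself:
\begin{equation}\label{eq:srbp}
\mathrm{d}X_t=\mathrm{d}B_t-h_t'(X_t)\dd t,\qquad h_t(x)=h_0(x)+\beta^2\int_0^tV(x-X_s)\dd s .
\end{equation}
The model of Durrett and Rogers \cite{DR} is the case $X_0=0$, $h_0\equiv0$, which we call the \emph{empty environment}. It is a continuous counterpart of the ``true'' self-avoiding walk of \cite{APP}; see also \cite{NRW}. For repulsive interactions of short range, Durrett and Rogers conjectured that $X_t/t\to0$. T\'oth and Werner \cite{TW} predicted the scale $t^{2/3}$ and constructed the expected limit, the \emph{true self-repelling motion} (TSRM).

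Two methods have been developed for such questions. The first applies when the interaction is strictly local, so that suitably stopped local times form a Markov chain in the space variable. It was introduced by T\'oth \cite{T} for walks with bond repulsion and extended in \cite{TV}. Kosygina and Peterson \cite{KP} used it to prove convergence to the TSRM. Recently \cite{KMMP} gave a general passage from joint Ray--Knight theorems to functional limits. Any smoothing of the interaction destroys the Markov property on which these Ray--Knight theorems rest; see \cite{ETW} for the variety of behaviour that then becomes possible on the lattice.

The second method samples $h_0'$ from a Gaussian law which makes the environment seen from the particle stationary. In this regime Tarr\`es, T\'oth and Valk\'o \cite{TTV} proved the law of large numbers, and bounded the variance between $t^{5/4}$ and $t^{3/2}$ in the sense of Laplace transforms. Higher dimensions are treated in \cite{HTV,CG}. Giles and Gr\"afner \cite{GG} constructed the polymer for singular $V$, including $V=\delta$, for environments absolutely continuous with respect to the Gaussian law, and extended the variance bounds to it. The empty environment is singular with respect to this law, and it is explicitly left out of \cite{GG}. For $h_0\equiv0$, heavy-tailed repulsion is understood \cite{MT}. For smooth repulsion of short range we know of no earlier superdiffusive limit theorem.

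\subsection{The model and the main result concerning the polymer}

\begin{assumption}\label{ass}
The function $V\in C_c^\infty(\R)$ is even, non-negative and has integral one. There are $c,C>0$ such that its Fourier transform satisfies, on the strip $|\operatorname{Im}p|\leq c$,
\[
|\hat V'(p)|\leq C|\hat V(p)|,\qquad |\hat V(p)|\leq Ce^{-|p|^c}.
\]
\end{assumption}

The first bound forces $\hat V>0$ on $\R$, so it is a quantitative form of positive definiteness. Appendix \ref{app:kernel} gives examples that are non-increasing on $[0,\infty)$, and hence repulsive in the sense of \cite{DR}.

Let $\X$ be the TSRM of \cite{TW}, normalised so that its local time profiles are standard Brownian motions.

\begin{theorem}\label{thm:main}
Under Assumption \ref{ass} there is $A<\infty$ with the following property. Let $X$ solve \eqref{eq:srbp} with $X_0=0$ and $h_0\equiv0$. If $\beta\to0$ and $\lambda\to\infty$ in such a way that
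\begin{equation}\label{eq:range}
(\log 1/\beta)^{A}\leq\log\lambda\leq\beta^{-1/A},
\end{equation}
then $\big((\beta\lambda)^{-2/3}X_{\lambda t}\big)_{t\geq0}$ converges in law to $\X$ in $C(\R_{\geq0},\R)$. In particular, this holds as $\lambda\to\infty$ with $\beta=(\log\lambda)^{-A'}$, for every $A'\geq A$.
\end{theorem}

\begin{remark}
The conjectures of \cite{DR,TW} concern fixed $\beta$, and we do not prove them. Theorem \ref{thm:main} misses that case by a power of $\log\lambda$ in the coupling constant. The lower bound in \eqref{eq:range} is used only for a crude estimate in Lemma \ref{lem:absorb}.
\end{remark}

\begin{remark}
The process $\beta^2X_{t/\beta^4}$ solves \eqref{eq:srbp} with coupling constant one and with $V$ rescaled to have width $\beta^2$. It is therefore a mollified Dirac polymer of the kind considered in \cite{GG}, started from the empty environment. The theorem follows it for a time which is stretched exponential in the inverse mollification length.
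\end{remark}

\subsection{The potential and a Ray--Knight theorem}

For $y\in\R$ and $a\geq0$ set
\[
T(y,a)=\inf\{t:h_t(y)\geq a\},\qquad\Lambda_{y,a}=h_{T(y,a)} .
\]
We call the function $\Lambda_{y,a}$ the \emph{line} through $(y,a)$. Any two lines are ordered. The scales of height and length that correspond to time $\lambda$ are
\[
H=(\beta^4\lambda)^{1/3},\qquad R=H^2/\beta^2=(\beta\lambda)^{2/3}.
\]

\begin{theorem}\label{thm:RK}
In the setting of Theorem \ref{thm:main}, fix finitely many points $(x_i,a_i)$ with $x_i\geq0$, $a_i>0$. The curves $x\mapsto H^{-1}\Lambda_{Rx_i,Ha_i}(Rx)$, $x\geq x_i$, converge jointly in law, uniformly in $x$, to coalescing standard Brownian motions absorbed at zero. The same holds to the left of the origin, and the two limiting systems are independent.
\end{theorem}

The difficulty is the drift of the lines. A line at height $H$ travels a distance $H^2/\beta^2$, so its drift must be shown to be $o(\beta^2/H)$. Since $H$ can be stretched exponential in $1/\beta$, an expansion to finite order in $\beta$ cannot give this. Reflection symmetry does not apply directly either, because a region to the right of the origin is first entered from the left. Finally, $\hat V$ vanishes at infinity, so the high frequencies of the potential relax arbitrarily slowly and retain some memory of this first passage.

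We proceed in two steps. For an observable $G$, let $\psi$ be the derivative of its conditional expectation with respect to the position of the particle. For a strictly local interaction, an excursion to the left of a point commutes with an excursion to the right. We compute the commutator for smooth $V$. It turns out that, as a function of position and of depth $s$ below the observable, $\psi$ approximately solves $\partial_s\psi=-2V*\psi$. The error is small \emph{relative to the solution}, so the estimate can be iterated. This yields a short range of dependence and a bound on the effect of the starting point.

The second step compares the scale functions $\varphi^-$ and $\varphi^+$ of lines that run away from and towards the starting point. The first step shows that their slopes agree. Duality between the two families shows that the product of their slopes is constant. Hence both are linear.

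\paragraph{Structure of the paper.}
Section \ref{sec:back} replaces the polymer by a walk on a very fine lattice and proves a priori bounds. Section \ref{sec:memory} contains the estimate on influences. The scale functions are identified in Section \ref{sec:scale}. Section \ref{sec:conv} treats coalescence and absorption, and proves the two theorems. Two routine lemmas are proved in the appendix.

\section{Background}\label{sec:back}

\subsection{Notation and the linear semigroup}

Brownian scaling changes $\beta$ by a constant factor and preserves both theorems, so we assume that $V$ is supported in $[-\frac13,\frac13]$. We use two integer parameters $N$ and $K$ with
\begin{equation}\label{eq:NK}
(\log1/\beta)^4\leq N\leq\beta^{-c_0},\qquad\beta^{-20}\leq K\leq e^{\sqrt N},
\end{equation}
and we put $\eps=1/\lceil e^N\rceil$ and $r=N^4$. The letters $c,C$ and the symbols $O,o$ refer to bounds that depend only on $V$, as $\beta\to0$. We write
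\[
a\lesssim b\quad\text{or}\quad a=\Ot(b)\qquad\text{if }|a|\leq N^Cb .
\]
The exponent $c_0$ is chosen last, so that each of the finitely many powers of $N$ that occur is at most $\beta^{-1/100}$. A quantity is \emph{negligible} if it is $O(\eps^c)$. This property survives multiplication by any fixed power of $K$.

Let $Q_s$ be the Fourier multiplier $e^{-2s\hat V}$ and let $q_s=Q_sV$. Then $\int q_s=e^{-2s}$ and $\partial_sq_s=-2V*q_s$. The following is proved in Appendix \ref{app:kernel}.

\begin{lemma}\label{lem:kernel}
For $j\leq3$, $s\geq0$ and $x\in\R$,
\[
|\partial^jq_s(x)|+(1+s)\,|\partial^j(V*q_s)(x)|\leq Ce^{-c|x|}\,\frac{\log^C(2+s)}{1+s}.
\]
\end{lemma}

We only need $s\leq K^C$, and then $\log(2+s)\lesssim1$.

\subsection{The lattice polymer}

A \emph{state} is a pair $s=(h,x)$ with $x\in\eps\Z$. The \emph{walk} steps to $x\pm\eps$ with probability $p_\pm=\frac12(1\mp\eps h'(x))$. A step takes time $\eps^2$ and adds $\eps^2\beta^2V(\cdot-e)$ to $h$, where $e$ is the midpoint of the edge crossed. To make the walk well defined and recurrent, we truncate $h'(x)$ to $[-1,1]$ in $p_\pm$ and reflect at $\pm K^{10}$. Neither device is active on the events we use.

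Sums over steps are written as time integrals. We let $B$ be the martingale part of $X$, and $L(y)$ be $\eps$ times the number of visits to $y$. For the test functions below, whose derivatives are at most $K^C$, the It\^o--Tanaka formula holds up to a negligible error by Taylor expansion.

It is convenient to confine the walk by a distant slope. An \emph{initial state} is one with $|x|\leq K$, $h_0(0)=0$ and
\begin{equation}\label{eq:init}
h_0'=\sigma V*\chi,\qquad|\chi|\leq1,\qquad\chi(y)=\operatorname{sgn}y\ \text{ for }|y|\geq K .
\end{equation}
Here $\sigma=\beta N^{C}$ is fixed in the proof of Proposition \ref{prp:apriori}.

For $s=(h,x)$ and $y>x$, let $s^y$ be the state reached by walking straight from $x$ to $y$. For $y<x$, let $s^y$ be the state at $y$ from which $s$ is reached in this way. We call the passage from $s$ to $s^y$ a \emph{jump}. It changes $h$ by $O(\eps)$.

\subsection{A priori estimates}

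\begin{proposition}\label{prp:apriori}
Start from an initial state, and allow at most $N^2$ jumps of length at most $2r$, chosen by any adapted rule. There is $C_0$ such that, with probability at least $1-e^{-N^5}$, the following hold until $h_t(0)$ exceeds $K^2$.
\begin{enumerate}
\item[(i)] $\|h_t'\|_\infty\leq\theta:=\beta N^{C_0}$.
\item[(ii)] $|X_t|\leq\beta^{-2}(K+h_t(0))$ and $t\leq K^6$.
\item[(iii)] If $|y-y'|\leq4r$, the increments of local time over any time interval satisfy
\[
|L(y)-L(y')|\lesssim1+L(y)^{1/2}+\beta L(y).
\]
\end{enumerate}
\end{proposition}

We call the complementary event \emph{failure}.

\begin{proof}
Stop the walk when (i) is violated, when $h_t(0)>K^2$, or at time $K^7$. Every martingale below is bounded by $N^3(1+\text{its bracket})^{1/2}$. This follows from the exponential martingale inequality and a union bound over $\eps^{-C}$ sites, times and heights. Jumps add $N^2$ boundary terms to It\^o's formula, and these are absorbed by $\Ot$.

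\emph{Local times.} Apply Tanaka's formula to a primitive of $\ic_{[y,y']}$. If $L^*$ is the largest increment of local time in $[y,y']$, we get $|L(y)-L(y')|\lesssim1+\sqrt{L^*}+\theta L^*$. This gives (iii), and the same estimate in any window of length $\Ot(1)$.

\emph{A change of clock.} Fix a site $z$ and a height $a$. Put $k_t=h_t(z)-h_0(z)$, and run the walk until $k_t$ reaches $a$. By the previous step, the time spent in a window of length $\Ot(1)$ around $z$ is $\Ot(\beta^{-2})$ per unit increase of $k$.

Let $f_t$ be an adapted function supported in such a window, up to tails of size $e^{-cN^2}$. Suppose that $|f_t|\lesssim\kappa/(1+a-k_t)$ with $\kappa\leq1$. Suppose also that $f_t$ changes only while the walk is in the window, at rate $\Ot(\beta^2/(1+a-k_t))$. Then
\begin{equation}\label{eq:clock}
\beta^2\int f_t(X_t)\dd t=\int\Big(\int_\R f_t\Big)\dd k_t+\Ot(\beta\kappa+\beta^2).
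\end{equation}
To see this, solve $\frac12\gamma_t''=f_t-(\int f_t)V(\cdot-z)$ with $\gamma_t'(\pm\infty)=0$ and $\gamma_t(z)=0$. The difference of the two integrals in \eqref{eq:clock} is $\beta^2$ times
\[
[\gamma_t(X_t)]-\int\gamma_t'\dd B+\int\gamma_t'h_t'\dd t-\int\partial_t\gamma_t\dd t .
\]
These four terms are $\Ot(\kappa)$, $\Ot(\kappa/\beta)$, $\Ot(\kappa/\beta)$ and $\Ot(1)$.

\emph{The linear approximation.} Let $\zeta$ be a measure of mass $\Ot(1)$ within distance $\Ot(1)$ of $z$, and let $g_s=q_s*\zeta$. Then
\[
\mathrm{d}\langle Q_{a-k_t}\zeta,h_t'\rangle=-\beta^2g'_{a-k_t}(X_t)\dd t+2\langle g_{a-k_t},h_t'\rangle\dd k_t .
\]
It\^o's formula for a primitive of $g_{a-k_t}$ turns the first term into $2\beta^2g\dd B-2\beta^2gh'\dd t$, with total error $\Ot(\beta^2)$. The two drift terms now cancel, by \eqref{eq:clock} with $f=gh'$ and $\kappa=\beta$. So, when $k_t$ reaches $a$,
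\begin{equation}\label{eq:linear}
\langle\zeta,h_t'\rangle=\langle\zeta,Q_ah_0'\rangle+2\beta^2\int_0^tg_{a-k_s}(X_s)\dd B_s+\Ot(\beta^2).
\end{equation}
Taking $\zeta=\delta_z$ gives $|h_t'(z)-Q_{k_t}h_0'(z)|\leq\beta N^{C}$, with an exponent that does not depend on $\sigma$ or $C_0$. Let $\sigma$ be twenty times this bound. Since $|Q_ah_0'|\leq\sigma\|q_a\|_{L^1}$, we may then choose $C_0$ so that (i) is never violated.

\emph{Confinement.} Write $k(z)=h_t(z)-h_0(z)$. For $z\geq K+N^2$ we have shown that $|h_t'(z)-\sigma e^{-2k(z)}|\leq\sigma/19$. Thus $k'\leq-\sigma/2$ where $k\geq1$, and $h_t'\geq\sigma/20$ where $k\leq1$. By (i), $k(K+N^2)\leq h_t(0)+K$. The drift therefore points inwards, with strength at least $\sigma/20$, beyond $K+N^2+2(h_t(0)+K)/\sigma$. The same holds on the left. An exponential supermartingale gives the bound on $X_t$ in (ii). The bound on $t$ follows from $\beta^2t=\int k$.
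\end{proof}

In the next statement, and in similar ones later, expectations are restricted to the overwhelmingly likely event on which the stated bounds hold.

\begin{lemma}\label{lem:block}
Let $1\leq n\lesssim1$ and $a,a'\in[\frac12,K]$. Suppose that $h_0=0$ within distance $r$ of $[y,y+n]$, and put $\Delta_a=\Lambda_{y,a}(y+n)-a$. There is $C_1$, independent of the power of $N$ that bounds $n$, such that $|\Lambda_{y,a}-a|\leq N^{C_1}\beta\sqrt n$ on $[y,y+n]$ outside an event of negligible probability, and
\[
\E\Delta_a=\Ot(\beta^2),\qquad
\E\Delta_a\Delta_{a'}=\beta^2n\big(e^{-2|a-a'|}-e^{-2(a+a')}\big)+O(\beta^2N^{C_1}).
\]
\end{lemma}

\begin{proof}
Use \eqref{eq:linear} with $z=y$ and $\zeta=\ic_{[y,y+n]}$. For $a\leq a'$, by \eqref{eq:clock}, the joint bracket of the two stochastic integrals is $4\beta^2\int_0^a\langle g_{a-k},g_{a'-k}\rangle\dd k+\Ot(\beta^3)$. By Lemma \ref{lem:kernel}, the function $g_s-e^{-2s}\zeta$ is $\Ot(1/(1+s))$ in $L^1\cap L^\infty$, uniformly in $n$. Integration gives the covariance. The uniform bound follows from the exponential martingale inequality, applied to each subinterval $[y,y+n']$.
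\end{proof}

The last lemma of this section is proved in Appendix \ref{app:coupling}.

\begin{lemma}\label{lem:coupling}
The walk and the polymer \eqref{eq:srbp} with the same initial state can be coupled as follows. Outside an event of negligible probability, their positions and potentials differ by a negligible amount until $h_t(0)$ exceeds $K^2$.
\end{lemma}

From now on we work with the walk.

\section{Loss of memory}\label{sec:memory}

\subsection{Observables and their influences}

Fix a site $z$ and the window $\W=(z-r,z+r)$. The \emph{left record} is the sequence of steps taken to the left of $\W$, and the \emph{right record} is defined likewise. The records do not say how the two sequences are interleaved. We consider two types of observable $G$.

\begin{enumerate}
\item[(A)] $G\in[0,1]$ is a function of the two records. Barring failure, it is determined once $h(0)>3K$. We include the current records in the state, and put $\rho=1$.

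\item[(B)] $G$ and a majorant $\Gamma\in[0,1]$ are functions of finitely many lines $\Lambda_{y,a}$ with $y\notin\W$ and $|y|,a\leq K$. Inside $\W$, the observable $G\in[-1,1]$ depends only on the values of one line at the integers $i$, with second derivatives $\Ot(\beta^{-2})$. There is a height $b\geq\frac12$ such that, whenever the lines satisfy Proposition \ref{prp:apriori}(i),
\[
0\leq G\leq\Gamma,\qquad|\partial_iG|\lesssim\Gamma/\beta,
\]
and $\Gamma=0$ unless all the lines pass within $\frac1{10}$ of $b$ at $z$. We put $\rho(s)=\E_s\Gamma+\eps^{1/4}$, and call $d=b-h(z)$ the \emph{depth}. Only states of depth at least $\frac14$ are used as starting states.
\end{enumerate}

Let $u(s)=\E_sG$, and let $s_\pm$ be the two successors of $s=(h,x)$. Define
\[
\psi(s)=\frac{u(s_+)-u(s_-)}{2\eps},\qquad
\Phi(y;s)=\frac{u(h+\eps^2\beta^2V(\cdot-y),x)-u(h,x)}{\eps^2}.
\]
These measure the influence of a step and of extra local time at $y$. Let $\Psi(y;s)$ be the expectation of $\psi$ at the first visit to $y$, so that $\Psi(x;s)=\psi(s)$. Along the path, the conditional expectation of $G$ has increments $\psi\dd B$, and $\rho$ is a martingale. We use the first of these facts to define $\psi$ at later times in case (B).

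\paragraph{Good histories.}
A \emph{history} is a finite sequence of steps and jumps from an initial state. For $0\leq i\leq N^2$, call it \emph{$i$-good} if it contains at most $N^2-i$ jumps, and if every continuation with at most $i$ further jumps fails with conditional probability at most $e^{-(i+1)N^2}$. Initial states are $N^2$-good. Suppose we start from an $i$-good history, make at most one jump or force two steps, and then run the walk. By the maximal inequality, the history stays $(i-1)$-good with probability $1-O(e^{-N^2})$.

All quantities in this section are deterministically bounded by $\eps^{-C}$. Events of probability $e^{-cN^2}$ can therefore be discarded, and we do so without further comment. We always have $|z|\leq5K\beta^{-2}$ and $h(z)\leq K^{3/2}$, so that $h(0)<K^2$ throughout.

\begin{theorem}\label{thm:memory}
In case \textup{(A)}, $\psi$ is negligible at every $\lfloor N^2/2\rfloor$-good history ending at $z$. In case \textup{(B)}, if $s$ is an initial state at $z$ with $h_0(z)=0$, then
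\[
\Big|\int V(y-z)\,\psi(s^y)\dd y\Big|\lesssim\beta\big(b^{-2}+\beta^{1/2}b^{-1}\big)\rho(s).
\]
\end{theorem}

We begin with the effect of a change of potential.

\begin{lemma}\label{lem:grad}
Let $f$ be supported in $\W$, with $\|f\|_{C^1}\leq1$. At a good history,
\begin{equation}\label{eq:grad}
\frac{u(h+\eps^2f,x)-u(h,x)}{\eps^2}=-\E\int f'(X_t)\psi_t\dd t+\E\sum_if(i)\partial_iG+O(\eps).
\end{equation}
The integral runs until $G$ is determined, and the sum is absent in case \textup{(A)}. In case \textup{(B)}, at depth $d\leq2$,
\begin{equation}\label{eq:near}
\E\int|\psi_t|\ic_{\W}(X_t)\dd t\lesssim\rho/\beta,\qquad
|\langle\zeta,\Phi\rangle|\lesssim\beta\rho\,\|V*\zeta\|_{C^1}+\eps,
\end{equation}
for every measure $\zeta$ of total variation $\Ot(1)$ within distance $r/2$ of $z$.
\end{lemma}

\begin{proof}
Up to time $K^6$, the perturbed path law has density $1-\eps^2\int f'\dd B+O(\eps^3)$, with the error in $L^1$. Expanding $G$ as well gives \eqref{eq:grad}.

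For \eqref{eq:near}, let $U$ be either of the martingales $\rho$ and $\rho+u$, and let $\psi^U$ be its integrand. Both take values in $[\eps^{1/4},3]$. Convexity of $U\log U$ gives $\E\int(\psi^U)^2U^{-1}\dd t\leq CU_0\log(3/U_0)\lesssim\rho$. The walk spends time $\Ot(\beta^{-2})$ in $\W$ before $G$ and $\Gamma$ are determined, so $\E\int U\ic_\W\dd t\lesssim\rho\beta^{-2}$. Cauchy--Schwarz gives the first bound. The second follows from it and \eqref{eq:grad}, whose right-hand side is linear in $f$.
\end{proof}

\subsection{The linear equation for the influences}

A \emph{block} from a state at $x\in\W$ consists of $M=\lfloor1/(\eps\beta)\rfloor$ excursions from $x$. We write $\tau$ for its end. By Proposition \ref{prp:apriori}(iii), during a block
\begin{equation}\label{eq:blockL}
L(y)=\beta^{-1}\big(1+\Ot(\beta^{1/2})\big)\quad\text{for }y\in\W,
\end{equation}
and $h(z)$ increases by $(1+o(1))\beta$.

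Throughout this subsection, fix an interval $I\subset[z-r/2,z+r/2]$ and an $i$-good history ending in a state $s=(h,x)$ with $x\in I$. We assume that, for some $m$ with $m\rho\geq\eps^{1/3}$,
\begin{equation}\label{eq:hyp}
|\psi|+\sup_{y\in I}|\Phi(y)|\leq m\rho
\end{equation}
at all $(i-20)$-good histories that end in $I$ and whose potential at $z$ is at most $h(z)+20\beta$. The conclusions concern points at distance at least $10$ from $I^c$. These margins allow the arguments below to be nested.

Call a function $Z$ of the state \emph{slow} if, at these histories, $|Z|\lesssim m\rho$ and
\[
\E Z_{\tau'}=Z+\Ot(\beta m\rho)
\]
for every stopping time $\tau'$ at which the walk is in $I$, and by which it has gained local time at most $3/\beta$. By \eqref{eq:grad}, each $\Phi(y)$ is slow. The martingale $m\rho$ is slow as well. For slow $Z$, replacing $Z_t$ by $Z_\tau$ and using \eqref{eq:blockL} gives
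\begin{equation}\label{eq:average}
\E\int_0^\tau Z_t\dd L_t(y)=\beta^{-1}\big(Z+\Ot(\beta^{1/2}m\rho)\big).
\end{equation}

\begin{lemma}\label{lem:slow}
Let $Z$ be slow.
\begin{enumerate}
\item[(a)] $Z(s^y)=Z(s)+\Ot(\beta^{1/2}m\rho(s))$.
\item[(b)] Force the first two excursions of a block to start on opposite sides of $x$. Let $\ell_1,\ell_2$ be their local times, and let $w,w'$ be sites of $I$ on the respective sides. Then
\[
\E[\ell_1(w)\ell_2(w')Z_\tau]=4\eps^2\big(Z(s)+\Ot(\beta^{1/2}m\rho(s))\big).
\]
The same holds for one forced excursion, with $\ell_1(w)$ and $2\eps$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $D=[z-3r/4,z+3r/4]$. Define a law $\QQ$ for the block as follows. Inside $D$ the walk has no drift. On each side of $D$ it feels only the potential of $s$ and the potential added by the steps outside $D$ on that side. The state is updated as usual.

Under $\QQ$, the path inside $D$, with its exits marked, is that of a simple random walk. It is independent of the two sequences of excursions outside $D$, which are inserted in order at the exits. The drifts under $\QQ$ and under the true law differ only within distance $1$ of $D$, and there by $\Ot(\beta)$. The time spent there is $\Ot(1/\beta)$. The density between the two laws is therefore $1+\Ot(\beta^{1/2})$, outside an event of probability $e^{-cN^2}$. Stopping when the density leaves $[\frac12,2]$ shows that this holds under both laws.

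For (b), permute the $M$ excursions of the path inside $D$, keeping the outer excursions in their original order. This preserves $\QQ$, and it leaves the final state unchanged, including the records. So, under $\QQ$ and without forcing, we may replace $\ell_1(w)\ell_2(w')$ by
\[
\frac1{M(M-1)}\sum_{j\neq j'}\ell_j(w)\ell_{j'}(w')=\frac{L(w)L(w')}{M(M-1)}=\eps^2\big(1+\Ot(\beta^{1/2})\big).
\]
Forcing the two directions gives a factor $4$. This proves (b) for $Z=m\rho$. That case bounds all the errors for general $Z$, since $|Z_\tau|\lesssim m\rho_\tau$. A single excursion is treated in the same way.

For (a), we may assume that $y>x$. From $s^y$, run the walk until it hits $x$, and then for $M-1$ excursions. Define $\QQ$ with the same outer excursions as before. Let $n_e$ be the number of leftward crossings of the edge $e$. By the definition of $s^y$, the final state is the same function of the outer excursions and of $(n_e)_{e\cap D\neq\emptyset}$ for both starting states.

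Write $n_\pm$ for the counts on the edges to the right and left of a site. Starting from $y$ removes one rightward departure from each site in $[x,y)$. Counting the possible orders of departures at each site, the ratio of the two $\QQ$-probabilities of $(n_e)$ is
\[
\frac{2n_+(x)}{n_-(x)+n_+(x)}\prod_{x<w<y}\frac{2n_+(w)}{n_-(w)+n_+(w)-1}.
\]
For both starting states, with overwhelming probability, $n_e=(2\eps\beta)^{-1}(1+\Ot(\beta^{1/2}))$ and $|n_+-n_-|\lesssim\sqrt{n_+}$. Each factor is then $\sqrt{n_+/n_-}\,(1+\Ot(\eps\beta))$. The product telescopes to $1+\Ot(\beta^{1/2})$. Thus the final states have laws with density $1+\Ot(\beta^{1/2})$, and (a) follows, first for $m\rho$ and then for $Z$.
\end{proof}

\begin{proposition}\label{prp:relations}
Under \eqref{eq:hyp}, each $\Psi(y)$ is slow. Moreover, at the state $s$,
\begin{align}
\E\Psi_\tau(y)-\Psi(y)&=2\beta\,V*\Psi(y)+\Ot(\beta^{3/2}m\rho),\label{eq:R1}\\
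\Psi(y')-\Psi(y)&=-2\int_y^{y'}\Phi(w)\dd w+\Ot(\beta^{1/2}m\rho),\label{eq:R2}\\
\E\langle\zeta,\Phi_\tau\rangle-\langle\zeta,\Phi\rangle&=2\beta\langle V*\zeta,\Phi\rangle+\Ot\big(\beta^{3/2}m\rho\,\|V*\zeta\|_{C^1}+\eps\big),\label{eq:R3}
\end{align}
where $\zeta$ has total variation $\Ot(1)$.
\end{proposition}

\begin{proof}
\emph{The commutator.} On states at $y$, let $\sR$ be the Markov kernel that forces a step to the right and runs the walk until it returns to $y$. Define $\sL$ likewise. Since $u=p_+\sR u+p_-\sL u$ and $\sR u-\sL u=2\eps\psi$, we have
\[
\sR u=u+2\eps p_-\psi,\qquad\sL u=u-2\eps p_+\psi .
\]
Apply $\sL$ to the first identity and $\sR$ to the second, and subtract:
\begin{equation}\label{eq:comm}
\sR(p_+\psi)+\sL(p_-\psi)-\psi=\frac{\sL\sR u-\sR\sL u}{2\eps}.
\end{equation}
During an excursion, $p_\pm$ changes by at most $C\eps\beta^2$ times the time spent near $y$. By Lemma \ref{lem:slow}(b) for $m\rho$, the left-hand side of \eqref{eq:comm} is therefore the expected change of $\psi$ between two visits to $y$, up to $\Ot(\eps^2m\rho)$.

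In either product on the right, the second excursion feels the first only through the added gradient
\[
F(w')=\beta^2\int\ell_1(w)V'(w'-w)\dd w .
\]
Remove $F$ from the drift of the second excursion, but update the state as usual. The excursions become independent, and the final state has the same law in both orders. Since $u$ is a martingale for the true dynamics, the true expectation of $u$ minus the modified one equals
\[
-\E^{\rm mod}\int_{\text{second excursion}}F(X_t)\psi_t\dd t .
\]
By Proposition \ref{prp:apriori}(iii), a single excursion has local time $\Ot(1)$ near $y$. So the modified law has density $1+\Ot(\beta^2)$ with respect to the true one.

Using only $|\psi|\leq m\rho$ and Lemma \ref{lem:slow}(b) for $m\rho$, we find that \eqref{eq:comm} is $\Ot(\eps\beta^2m\rho)$. There are $O(1/(\eps\beta))$ visits to $y$ within local time $3/\beta$, and $\Psi(y)$ is a martingale away from $y$. Hence $\Psi(y)$ is slow.

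We can now be more precise. At a visit to $w'$ we have $\psi_t=\Psi_t(w')$, and we may replace this by $\Psi_\tau(w')$. Lemma \ref{lem:slow}(b) gives, up to $\Ot(\eps^2\beta^{5/2}m\rho)$,
\[
\sL\sR u-\sR\sL u=4\eps^2\beta^2\Big(\iint_{w'<y<w}-\iint_{w<y<w'}\Big)V'(w'-w)\Psi(w')\dd w\dd w'
=4\eps^2\beta^2\,V*\Psi(y).
\]
Sum \eqref{eq:comm} over the visits to $y$ in a block, and apply \eqref{eq:average} to $V*\Psi(y)$. This proves \eqref{eq:R1}.

\emph{The spatial relation.} Put $v(w)=\eps^{-1}(u(s^{w+\eps})-u(s^w))=2p_-\psi(s^w)$. The successors of $s^w$ are $s^{w+\eps}$, and $s^{w-\eps}$ with $2\eps^2\beta^2V(\cdot-w+\eps/2)$ added to its potential. Harmonicity of $u$ and \eqref{eq:grad} give
\[
p_+v(w)-p_-v(w-\eps)=-2\eps p_-\Phi(w-\eps/2;s^{w-\eps})+O(\eps^2).
\]
Since $p_\pm=\frac12+\Ot(\eps\beta)$, summation over $w$ yields
\[
\psi(s^{y'})-\psi(s^y)=-2\int_y^{y'}\Phi(w;s^w)\dd w+\Ot(\beta m\rho).
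\]
By Lemma \ref{lem:slow}(a) we may replace $\psi(s^y)=\Psi(y;s^y)$ by $\Psi(y;s)$, and $\Phi(w;s^w)$ by $\Phi(w;s)$. This proves \eqref{eq:R2}.

\emph{The equation for $\Phi$.} Let $g=V*\zeta$. By \eqref{eq:grad} and \eqref{eq:average}, the left-hand side of \eqref{eq:R3} equals, within the stated error,
\[
\beta^2\,\E\int_0^\tau g'(X_t)\psi_t\dd t=\beta\int g'\Psi .
\]
Now \eqref{eq:R2} and an integration by parts give \eqref{eq:R3}.
\end{proof}

The error in \eqref{eq:R3} involves $V*\zeta$ and not $\zeta$. This is what allows us to iterate it without a lower bound on $\hat V$.

\subsection{Proof of Theorem \ref{thm:memory}}

Put $w=1$ in case (A) and $w=1/d$ in case (B). For $0\leq j\leq10N$, let $I_j$ be the interval with centre $z$ and radius $r/2-jN^2$. Let $\mathcal H_j$ be the set of $30j$-good histories ending in $I_j$, with depth at least $\frac14+jN^{-2}$ in case (B). Let $m_j$ be the least number such that
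\[
|\psi|+\sup_{I_j}|\Phi|\leq m_j\,w\rho\quad\text{on }\mathcal H_j,
\]
subject to $m_j\geq\underline m$. Here $\underline m=\eps^{1/4}$ in case (A) and $\underline m=\beta$ in case (B). Trivially $m_0\leq\eps^{-3}$. We claim that
\begin{equation}\label{eq:contract}
m_{j+2}\lesssim\kappa_j:=\underline m+\beta^{1/2}m_j .
\end{equation}

Run successive blocks from the current position, and index quantities by the number of completed blocks. Let $\nu$ be the first index at which $h(0)>3K$ in case (A), or $d\leq2$ in case (B). Each block lowers the depth by $(1+o(1))\beta$. Hence, pathwise,
\begin{equation}\label{eq:sums}
\sum_{i<\nu}\frac{\beta w_i}{1+i\beta}\lesssim w_0,\qquad
\sum_{i<\nu}\beta(1+2\beta)^{-i}w_i^{\,l}\leq Cw_0^{\,l}\quad(l=1,2).
\end{equation}
In case (B), $1+\nu\beta$ is comparable to the initial depth. As $\rho$ is a martingale, inserting $\rho_i$ into these sums and taking expectations multiplies the bounds by $\rho_0$.

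\emph{The bound on $\Phi$.} Start in $\mathcal H_{j+1}$ and let $y\in I_{j+1}$. Let $\zeta$ be $\delta_y$ or $V(\cdot-y)$, and put $\zeta_i=Q_{i\beta}\zeta$. We cut $\zeta_i$ off at distance $N^2/2$ from $y$, at a cost $e^{-cN^2}$. By Lemma \ref{lem:kernel},
\[
\|V*\zeta_i\|_{C^1}\lesssim\frac1{1+i\beta},\qquad
\|\zeta_{i+1}+2\beta V*\zeta_{i+1}-\zeta_i\|_{L^1}\lesssim\frac{\beta^2}{1+i\beta}.
\]
Thus \eqref{eq:R3} telescopes, and \eqref{eq:sums} gives
\[
\langle\zeta,\Phi\rangle=\E\langle\zeta_\nu,\Phi_\nu\rangle+\Ot(\beta^{1/2}m_jw\rho).
\]
In case (A) the first term can be discarded, as $G$ is determined at index $\nu$. In case (B) we bound it by \eqref{eq:near} and Lemma \ref{lem:kernel}. We obtain $|\Phi|\lesssim\kappa_jw\rho$ on $\mathcal H_{j+1}$. In case (B) we also obtain
\begin{equation}\label{eq:VPhi}
|V*\Phi|\lesssim\big(\beta d^{-2}+\beta^{1/2}m_jd^{-1}\big)\rho .
\end{equation}

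\emph{The bound on $\psi$.} Start in $\mathcal H_{j+2}$, at a site $x$. By \eqref{eq:R2} and the bound on $\Phi$, we have $V*\Psi(x)=\psi+\Ot(\kappa_jw\rho)$. So \eqref{eq:R1} becomes
\begin{equation}\label{eq:damp}
\E\psi_\tau=(1+2\beta)\psi+\Ot(\beta\kappa_jw\rho).
\end{equation}
Iterating, $|\psi|\lesssim\kappa_jw\rho+\E(1+2\beta)^{-\nu}|\psi_\nu|$. This settles case (A).

In case (B) it remains to show that $|\psi|\lesssim\kappa_j\rho$ at depth at most $2$. From such a state run $\lfloor N^{-3}/\beta\rfloor$ blocks, which keeps us in $\mathcal H_{j+1}$. By \eqref{eq:average} and \eqref{eq:damp}, the block starting at index $i$ contributes
\[
\beta^{-1}\big((1+2\beta)^i\psi+\Ot(\kappa_j\rho)\big)
\]
to $\E\int V(X_t-x)\psi_t\dd t$. By \eqref{eq:near} the total is $\Ot(\rho/\beta)$. Hence $|\psi|\lesssim(\beta+\kappa_j)\rho$, and \eqref{eq:contract} is proved.

\emph{Conclusion.} Applying \eqref{eq:contract} $4N$ times gives $m_{8N}\lesssim\underline m$. This is the assertion in case (A). In case (B), put $Y=V*\Psi(z)$. Convolve \eqref{eq:R1} and \eqref{eq:R2} with $V$, and use \eqref{eq:VPhi} with $m_{8N}\lesssim\beta$. This gives
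\[
\E Y_\tau=(1+2\beta)Y+\Ot\big(\beta^2(d^{-2}+\beta^{1/2}d^{-1})\rho\big).
\]
Iterate up to $\nu$, where $|Y_\nu|\lesssim\beta\rho_\nu$, and use \eqref{eq:sums}. We get $|Y|\lesssim\beta(b^{-2}+\beta^{1/2}b^{-1})\rho$. Finally, Lemma \ref{lem:slow}(a) replaces $\Psi(y;s)$ by $\psi(s^y)$ at a cost $\Ot(\beta^{3/2}\rho/b)$. \qed

\subsection{Finite range of dependence}

For an interval $D\subset[-K,K]$, let $\F_D$ be generated by the variables $\Lambda_{y,a}(y')$ with $y,y'\in D$ and $a\leq K$.

\begin{corollary}\label{cor:range}
If $D$ and $D'$ are at distance at least $3r$, then events in $\F_D$ and $\F_{D'}$ have negligible covariance. The law on $\F_D$ changes negligibly in total variation under either of the following operations:
\begin{itemize}
\item moving the starting point, without coming within $2r$ of $D$;
\item changing $\chi$ at distance at least $2r$ from $D$, without changing $h_0$ on $D$.
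\end{itemize}
\end{corollary}

\begin{proof}
The indicator of an event in $\F_D$ is of type (A) for every $z$ at distance at least $r+1$ from $D$. So its integrand $\psi$ is negligible there. A covariance is the expected time integral of the product of two such integrands, and at every site one of them is negligible.

Interpolate linearly between two choices of $\chi$. The derivative of the probability is $-\E\int f'(X_t)\psi_t\dd t$, where $f$ is the difference of the initial potentials, and this is negligible. To move the starting point by at most one unit, sum the identity $u(s^{w+\eps})-u(s^w)=2\eps p_-\psi(s^w)$. Then remove the $O(\eps)$ change of potential, which changes the path law up to time $K^6$ by $O(\eps K^3)$ in total variation. At most $2K$ such moves are needed.
\end{proof}

\section{The scale function of the lines}\label{sec:scale}

In this section $h_0=0$ on $[-K/2,K/2]$, and all positions are in $[-2K/5,2K/5]$. Lines are followed to the right unless stated otherwise. Write $\PP^-$ for their law when the walk starts at least $2r$ to the left of the region considered, and $\PP^+$ when it starts at least $2r$ to the right. By Corollary \ref{cor:range}, both laws are well defined and invariant under integer translations, up to negligible errors. By reflection, lines followed to the left under $\PP^-$ are distributed as lines followed to the right under $\PP^+$.

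If $y<x$ are integers and $a'=\Lambda_{y,a}(x)>0$, then $\Lambda_{y,a}=\Lambda_{x,a'}$ on $[x+1,\infty)$. Indeed, the walk cannot go there and come back without raising $h(x)$. Put
\[
J=10r\theta,\qquad\F_x=\F_{[-K,x]}.
\]
Thus $\beta\leq J\lesssim\beta$, and a line moves by at most $J$ over a distance $10r$. Corollary \ref{cor:range} provides the following substitute for the Markov property.

\begin{enumerate}
\item[(M)] Let $x$ be an integer stopping point for $(\F_x)$. Consider lines with $\F_x$-measurable heights at $x$, and round these heights to the nearest $a_i\in\frac J2\Z$. Beyond $x+3r$, the $i$-th line lies between the two lines through $(x+3r,a_i\pm J)$. Given $\F_x$, an event concerning the latter lines has its unconditional probability, up to an error that is negligible in $L^1$.
\end{enumerate}

Take a stretch of length $n\lesssim1$ with $S=\beta\sqrt n\geq N^{2C_1+1}J$. At its end, the gap between the two enclosing lines has mean $O(J)$ and is $O(N^{C_1}S)$. So Lemma \ref{lem:block} shows that, given $\F_x$, the increments over the stretch are $O(N^{C_1}S)$ and satisfy
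\begin{equation}\label{eq:stretch}
\E[\Delta_a|\F_x]=O(J),\qquad
\E[\Delta_a\Delta_{a'}|\F_x]=S^2\big(e^{-2|a-a'|}-e^{-2(a+a')}+o(1)\big).
\end{equation}
The error $O(J)$ is far too large to be summed over a distance $R$. We use exact martingales instead.

\subsection{Exit probabilities}

Let $(\xi_x)_{x\in\Z}$ be independent variables, each equal in law to $J$ times a fixed variable with a smooth density on $[-1,1]$. We add them to the filtration. A line \emph{exits} an interval $I$ at the first integer $x$ at which it lies outside $I+\xi_x$. The only purpose of $\xi$ is to make exit probabilities smooth functions of the line.

Let $\varphi_I^\pm(a)$ be the $\PP^\pm$-probability that the line through $(0,a)$ exits $I$ at the top before $K/4$. It is non-decreasing in $a$. We use it only when the mean exit distance is at most $K^{1/2}$ for all $a$. By (M), the cutoff $K/4$ then has a negligible effect. We omit the sign when it does not matter. All intervals lie in $[1,2K^{1/10}]$.

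Put $\osc(a)=\varphi_I(a+20J)-\varphi_I(a-20J)$. For $a\in I'=[v,v']\subset I$, property (M) at the exit from $I'$ gives, up to a negligible error,
\begin{equation}\label{eq:harm}
\big|\varphi_I(a)-\varphi_I(v)-\varphi_{I'}(a)(\varphi_I(v')-\varphi_I(v))\big|\leq\osc(v)+\osc(v').
\end{equation}
If $v$ is the bottom of $I$, we may instead replace $\varphi_I(v)$ by $0$ and omit $\osc(v)$. The same applies at the top.

Fix a large constant $C_*$. Let $\ell_0\in[N^{C_*}J,2N^{C_*}J]$ and $\eta=N^{-C_*/4}$.

\begin{lemma}\label{lem:local}
If $\ell_0\leq|I'|\leq4\ell_0$, then $\varphi_{I'}$ is within $\eta$ of the linear function from $0$ to $1$, and the mean exit distance is at most $C\ell_0^2/\beta^2$.

Let $|I|\geq2\ell_0$, and let $D$ be the largest increment of $\varphi_I$ over an interval of length $\ell_0$. Then $\osc\leq C\eta D$ everywhere, and $\varphi_I$ is within $C\eta D$ of an affine function on every subinterval of length $2\ell_0$.
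\end{lemma}

\begin{proof}
Use stretches with $S$ of order $J^{1/3}\ell_0^{2/3}$, and stop at the end of the stretch in which the line exits. Since $S^2\gg J\ell_0$, \eqref{eq:stretch} shows that the squared displacement gains at least $cS^2$ per stretch in expectation. The mean number of stretches is thus $O(\ell_0^2/S^2)$. The accumulated drift and the overshoot add up to $O(J\ell_0^2/S^2+N^{C_1}S)$. This is $o(\eta\ell_0)$ if $C_*$ is large, which proves the first part.

For the second part, extend the subinterval by at most $\ell_0$ on each side. Choose each new endpoint either at the boundary of $I$, or, by averaging, at a point where $\osc\leq CJD/\ell_0$. Then apply \eqref{eq:harm}. The bound on $\osc$ follows from the affine approximation.
\end{proof}

For a line that has not yet exited $I$, let $M_x$ be the conditional probability, given $\F_x$, that it exits at the top. This is an exact martingale. By (M) and Lemma \ref{lem:local},
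\begin{equation}\label{eq:mart}
M_x=\varphi_I(\Lambda(x))+O(\eta D).
\end{equation}

\subsection{Linearity}

Call $I=[b,b+\ell]$ \emph{admissible} if
\begin{equation}\label{eq:adm}
1\leq b\leq K^{1/10},\qquad N^{C_*}J\leq\ell\leq b,\qquad
\ell\,\big(b^{-2}+\beta^{1/2}b^{-1}\big)\leq N^{-C_2},
\end{equation}
where $C_2$ is a large constant chosen after $C_*$. The last condition is automatic if $b\geq1/(2\beta)$. Write $\ell=2^i\ell_0$ with $\ell_0$ as above, and divide $I$ into \emph{cells} of length $\ell_0$.

\begin{theorem}\label{thm:linear}
Uniformly over admissible intervals, the increment of $\varphi_I^\pm$ over each cell is $(1+o(1))\ell_0/\ell$, and the mean exit distance is at most $C\ell^2/\beta^2$.
\end{theorem}

\begin{proof}
Let $E$ be a cell. For each dyadic subinterval $I'\supsetneq E$ of $I$, evaluate $\varphi^\pm_{I'}$ at the midpoint of $I'$. Let $\vartheta^\pm_{I'}$ be this value if $E$ lies in the lower half of $I'$, and one minus this value otherwise. Put
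\[
\Pi^\pm(E)=\prod_{I'}2\vartheta^\pm_{I'} .
\]
The average of $\Pi^\pm$ over the cells is exactly one.

We argue by induction on $i$, with $\ell_0$ fixed. The cases $i\leq2$ follow from Lemma \ref{lem:local}. Assume the bound on the exit distance, and $|\Pi^\pm-1|\leq1/100$, for all admissible intervals of length $2^{i'}\ell_0$ with $i'<i$. We prove the theorem for $I$, together with $\Pi^\pm=1+o(1)$. The constants obtained do not depend on $i$.

\emph{Step 1: rough bounds.} Consider the lower, middle and upper subintervals of length $\ell/2$. By following successive exits from them, we see that the mean exit distance from $I$ is at most $K^{1/2}$. So $\varphi_I$ may be used. Applying \eqref{eq:harm} at their three midpoints gives $\vartheta_I\in[0.4,0.6]$. Hence $\Pi\in[\frac12,2]$.

Now apply \eqref{eq:harm} along the dyadic ancestors of $E$. Each application produces an error $O(\eta D)$. An error made $j$ generations above $E$ is later multiplied by $O(2^{-j})$. So the increment of $\varphi_I$ over $E$ is $\Pi(E)\ell_0/\ell+O(\eta D)$. It follows that $D\leq C\ell_0/\ell$, and that this increment equals
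\begin{equation}\label{eq:cell}
p^\pm(E)=\big(\Pi^\pm(E)+O(\eta)\big)\ell_0/\ell .
\end{equation}

Next follow the line through successive exits from intervals of radius $\ell_0$ around its current height, intersected with $I$. If such an interval reaches the boundary of $I$, the line exits $I$ with probability at least $\frac13$. Otherwise \eqref{eq:mart} and \eqref{eq:cell} show that $M$ gains variance at least $c\ell_0^2/\ell^2$. As $M\in[0,1]$, the mean number of exits is $O(\ell^2/\ell_0^2)$. With Lemma \ref{lem:local}, this bounds the mean exit distance by $C\ell^2/\beta^2$.

\emph{Step 2: the two scale functions agree.} Let $a$ be the midpoint of $I$. Let $G$ be the probability, over $\xi$ alone, that $\Lambda_{0,a}$ exits at the top. Let $U(y)$ be the expectation of $G$ for the walk started at $y$. Property (M), applied beyond the starting point, gives $U(y)=\varphi_I^-(a)+O(\eta\ell_0/\ell)$ for $|y-4r|\leq1$. For $|y-K/8|\leq1$ we have $U(y)=\varphi_I^+(a)$ up to a negligible error, because the line exits long before $K/8$.

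Fix $z\in[4r,K/8]$, and let $s$ be the initial state at $z$. Up to a negligible error,
\begin{equation}\label{eq:Uprime}
(V*U)'(z)=\int V(y-z)\psi(s^y)\dd y .
\end{equation}
We split $G$ into observables of types (A) and (B). Let $y_\pm=\lfloor z\rfloor\pm4r$. Write $G=G_0+\alpha g$, where all three terms are probabilities over $\xi$:
\begin{itemize}
\item $G_0$ is the probability of an exit at the top by $y_-$;
\item $\alpha$ is the probability of no exit by $y_-$;
\item $g$ is the probability that the rest of the line exits at the top.
\end{itemize}
Let $\alpha_j=\alpha\ic\{jJ\leq\Lambda_{0,a}(y_-)<(j+1)J\}$. Let $g_j^\pm$ be the probability, over $\xi$, that the line through $(y_+,(j\pm10)J)$ exits at the top. Put
\[
G_j=\alpha_j(g-g_j^-),\qquad\Gamma_j=\alpha_j(g_j^+-g_j^-).
\]
Since lines are ordered, $0\leq G_j\leq\Gamma_j$. The derivative of $g$ in the value of the line at an integer of $\W$ vanishes unless that value is within $J$ of the boundary of $I$. Near the top, $g_j^+=1$ and the derivative is at most $CJ^{-1}(1-g_j^-)$. Near the bottom, $g_j^-=0$ and it is at most $CJ^{-1}g_j^+$. So $G_j$ is of type (B), at height $jJ$, with majorant $\Gamma_j$.

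The remainder $G-\sum_jG_j=G_0+\sum_j\alpha_jg_j^-$ is of type (A). By Corollary \ref{cor:range}, up to a negligible error,
\[
\sum_j\E\Gamma_j\leq C\frac{\ell_0}{\ell}\,\PP^+(\text{no exit by }y_-).
\]
Insert Theorem \ref{thm:memory} into \eqref{eq:Uprime} and integrate over $z$. By Step 1, the last probability integrates to $O(\ell^2/\beta^2)$. As $\ell_0\lesssim\beta$, we obtain
\[
|\varphi_I^+(a)-\varphi_I^-(a)|\leq C\eta\ell_0/\ell+\Ot\big(\ell(b^{-2}+\beta^{1/2}b^{-1})\big).
\]
The same bound holds for each dyadic subinterval. Both terms sum geometrically along the ancestors of a cell. If $C_2$ is large, we conclude that
\begin{equation}\label{eq:ratio}
\Pi^+(E)=(1+o(1))\,\Pi^-(E).
\end{equation}

\emph{Step 3: the product of the slopes is constant.} We use the duality between reflection and absorption for monotone systems \cite{S}, in the form relating forward and backward lines in \cite{TW}. Work under $\PP^-$. Start a line at $-K/8$. Whenever it is outside $I+\xi_x$ at an integer $x$, restart it from the nearest endpoint of that interval. Call the result $Y$.

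Let $x\geq0$, and follow the line through $(x,v)$ to the left. Suppose that it exits $I$ at the top. There it lies above $Y$. Lines are ordered, and no later restart can put $Y$ above it, so it is still above $Y$ at $x$. Likewise it is below $Y$ at $x$ if it exits at the bottom. Therefore, up to negligible errors,
\begin{equation}\label{eq:dual}
\varphi_I^+(v-J)\leq\PP^-(Y_x\leq v)\leq\varphi_I^+(v+J).
\end{equation}

Let $M_x$ be the quantity in \eqref{eq:mart} for the line through $(x,Y_x)$. It is a martingale except at restarts. Let $E_1,E_2$ be cells that do not touch the boundary of $I$. Let $f_i$ be a fixed smooth probability density, rescaled to the middle half of the range of $\varphi_I^-$ on $E_i$. Define $F$ by $F''=f_1-f_2$ and $F(0)=F'(0)=0$. Then $|F|\leq1$, and $F$ is constant on either side of the two supports.

Use stretches with $S$ of order $\sqrt\eta\,\ell_0$, so that $\eta\ell_0\ll S$ and $N^{3C_1}S\ll\ell_0$. If $Y_x$ is within $\ell_0/2$ of the boundary, then $F(M)$ does not change during the stretch. Otherwise there is no restart, and the first-order term in the Taylor expansion of $F(M)$ has mean zero. In the cell $E_i$, the increment of $M$ is
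\[
\frac{p^-(E_i)}{\ell_0}\big(Y_{x+n}-Y_x+o(S)\big).
\]
By \eqref{eq:dual} and Lemma \ref{lem:local}, $\E f_i(M_x)=(1+o(1))p^+(E_i)/p^-(E_i)$. Also, \eqref{eq:adm} shows that $1-e^{-4v}$ is constant on $I$ up to $o(1)$. So \eqref{eq:stretch} and \eqref{eq:cell} give
\[
\E F(M_{x+n})-\E F(M_x)=\frac{(1-e^{-4b})S^2}{2\ell^2}\big(\Pi^+\Pi^-(E_1)-\Pi^+\Pi^-(E_2)+o(1)\big).
\]
Sum over the stretches in $[0,K/8]$. Their number is much larger than $\ell^2/S^2$, while the left-hand side sums to at most $2$ in absolute value. Hence $\Pi^+\Pi^-$ is constant up to $o(1)$. Lemma \ref{lem:local} extends this to the two boundary cells.

Together with \eqref{eq:ratio}, this shows that $\Pi^+$ and $\Pi^-$ are constant up to $o(1)$. Their average is one. By \eqref{eq:cell}, the induction is complete.
\end{proof}

\begin{corollary}\label{cor:BM}
Consider admissible intervals with $b\geq1/(2\beta)$ and $\ell\geq1$, under either law $\PP^\pm$.
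\begin{enumerate}
\item[(a)] Rescale heights by $\ell$ and distances by $\ell^2/\beta^2$. Until it exits, a line converges to standard Brownian motion. If $\ell\to\infty$, finitely many lines converge jointly to independent Brownian motions, for as long as they stay a distance of order $\ell$ apart.
\item[(b)] For two lines $\Lambda\leq\Lambda'$ in the same interval, $\ell(M'-M)$ is a non-negative martingale equal to $(1+o(1))(\Lambda'-\Lambda)+o(1)$. Over a stretch of the length used in Step~3, which starts with $\Lambda'-\Lambda\geq1$, its conditional variance is at least $cS^2$.
\end{enumerate}
\end{corollary}

\begin{proof}
By Theorem \ref{thm:linear} and \eqref{eq:mart}, the increment of $\ell M$ over such a stretch is $(1+o(1))\Delta+o(S)$. The claims follow from \eqref{eq:stretch} and the martingale central limit theorem.
\end{proof}

\section{Convergence of the polymer}\label{sec:conv}

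Assume \eqref{eq:range}, and take $N=\lceil(\log\lambda)^4\rceil$ and $K=\lceil\lambda^{20}\rceil$. Then \eqref{eq:NK} holds if $A$ is large. Note also that $\log H\geq\frac14(\log1/\beta)^A$.

\subsection{Coalescence and absorption}

We must show that nearby lines become exactly equal. The first lemma uses a time-dependent scale function, a familiar tool for diffusions that interact with their local time; see for instance \cite{LST}.

\begin{lemma}\label{lem:trial}
Suppose that at time $T(x,a)$ the walk is to the left of $x+1$, and that $h\geq a-1$ on $[x,x+8\beta^{-2}]$. Then, with conditional probability at least $c$, the lines $\Lambda_{x,a}$ and $\Lambda_{x,a+3}$ agree beyond $x+9\beta^{-2}$.
\end{lemma}

\begin{proof}
Put $S_t(y)=\int_x^ye^{2(h_t-a)}$, so that $\frac12S_t''=h_t'S_t'$. Stop at $T(x,a+3)$, or when $S_t(X_t)$ reaches $\beta^{-2}$. The second event must occur before the walk reaches $x+8\beta^{-2}$.

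When $X_t>x$ we have $\partial_tS_t(X_t)\leq3\beta^2S_t'(X_t)$ and $S_t'(X_t)\geq e^{-2}$. Hence
\[
Z_t=\exp\big(-50\beta^2S_t(X_t)_+\big)-e^{-50}
\]
has non-negative drift away from $x$. At $x$ its drift is at least $-C\beta^2\dd L_t(x)$. So $Z_te^{C'\beta^2L_t(x)}$ is a submartingale for a suitable $C'$, where local time is counted from $T(x,a)$. It starts above $\frac12$, and $L_t(x)\leq4\beta^{-2}$ until we stop. If we stop for the second reason, then $Z=0$ up to a negligible overshoot. Optional stopping gives the claim.
\end{proof}

\begin{lemma}\label{lem:merge}
Fix $\gamma>0$. Under $\PP^\pm$, take two lines that start at heights in $[\gamma H,H/\gamma]$ differing by at most $\delta H$. They coincide after a distance $\delta R$, with a probability that tends to one as $\lambda\to\infty$ and then $\delta\to0$.
\end{lemma}

\begin{proof}
With high probability both lines stay, over this distance, in an admissible interval of length $\gamma H/2$. The martingale in Corollary \ref{cor:BM}(b) starts below $2\delta H$. It therefore stays below $\sqrt\delta H$ with probability at least $1-2\sqrt\delta$. Stopped at that height, it has second moment $O(\delta^{3/2}H^2)$. So the stretches that begin with a gap of at least $1$ have expected total length $O(\delta^{3/2}R)$.

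With high probability, then, the gap is less than $1$ at an unbounded number of successive stopping points spaced $10\beta^{-2}$ apart. At each of them, use (M) to enclose both lines between two lines at distance $3$. By Corollary \ref{cor:BM}(a) with $\ell=2$, the lower of these satisfies the hypothesis of Lemma \ref{lem:trial} with probability at least $c$. Each attempt thus ends in coalescence with conditional probability bounded below.
\end{proof}

\begin{lemma}\label{lem:absorb}
Under $\PP^-$, a line that starts below $\delta H$ is identically zero after a distance $\delta^{1/4}R$, with a probability that tends to one as $\lambda\to\infty$ and then $\delta\to0$.
\end{lemma}

\begin{proof}
\emph{Low heights.} We apply Theorem \ref{thm:linear} with the smaller parameters $N_1=\lceil(\log1/\beta)^4\rceil$ and $K_1=\lceil\beta^{-20}\rceil$. Let $\varkappa=N_1^{-C_2-1}$ and $a\in[2,2/\beta]$. The interval $[(1-\varkappa)a,(1+\varkappa)a]$ is admissible for these parameters. So, with probability at least $\frac12-o(1)$, the line from height $a$ falls below $(1-\varkappa/2)a$ before it exceeds $(1+2\varkappa)a$, and does so within distance $\beta^{-5}$.

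This bound transfers to the walk with parameters $N,K$. Indeed, the initial potential for $N_1,K_1$ agrees on $[-K+1,K-1]$ with one of the form \eqref{eq:init} for $N,K$. Lemma \ref{lem:coupling} couples both walks to the same polymer, and the margins in the heights absorb its errors. Corollary \ref{cor:range} then moves the slope away.

Starting below $1/\beta$, repeat this step using (M), until one step fails or the line is below $\frac52$. In the second case apply Lemma \ref{lem:trial} with $a=0$, for which $T(x,0)=0$ and $\Lambda_{x,0}=h_0$. This requires $O(\varkappa^{-1}\log1/\beta)$ steps. So one \emph{attempt} has length at most $\beta^{-6}$, stays below $2/\beta$, and ends in absorption with probability at least
\[
p=\exp\big(-(\log1/\beta)^{C}\big).
\]
If $A$ is large, then $1/(p\beta)=H^{o(1)}$.

\emph{Large heights.} From a height $a\geq1/\beta$, follow the line until it exits $[2a/3,4a/3]$. By Theorem \ref{thm:linear}, this multiplies $\sqrt a$ by at most $0.99$ in expectation, and takes mean distance $O(a^2/\beta^2)$. Alternate such steps with the attempts above, until the line is absorbed or exceeds $H$. The mean number of attempts is at most $1/p$. The successive heights $a_i$ therefore satisfy
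\[
\E\sum_i\sqrt{a_i}\leq C\big(\sqrt{\delta H}+p^{-1}\beta^{-1/2}\big)\leq C\sqrt{\delta H}.
\]
So the height $H$ is reached with probability $O(\sqrt\delta)$. The mean total distance is at most $C\beta^{-2}H^{3/2}\sqrt{\delta H}+p^{-1}\beta^{-6}=O(\sqrt\delta R)$. Markov's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RK}]
Start the walk at the origin. Lines in $[3r,2K/5]$ have law $\PP^-$, and a line from the origin lies between two such lines that start $O(J)$ apart. By Corollary \ref{cor:BM}(a), applied in successive admissible intervals, the rescaled lines converge to independent Brownian motions until two of them come close or one comes close to zero. Lemmas \ref{lem:merge} and \ref{lem:absorb}, together with (M), show that they then coalesce or are absorbed. This proves convergence to the stated system, and shows that the rescaled supports are tight.

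The left side follows by reflection, and independence of the two sides follows from Corollary \ref{cor:range}. Since the supports have length of order $R\ll K$, the walk never meets the slope \eqref{eq:init}. Lemma \ref{lem:coupling} and the ordering of lines transfer the result to the polymer with $h_0\equiv0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

It remains to recover the path from its lines. The idea of doing so from a joint Ray--Knight theorem with exact coalescence is due to \cite{KP}; see also \cite{KMMP}. We give a direct argument, since our lines are smoothed local times and $\beta$ varies.

We use the following facts from \cite{TW}, which are also collected in \cite[Section~2.1]{KP}. The process $\X$ is continuous and has a jointly continuous local time. Let $\mathfrak t(x,a)$ be its inverse local time, and let $\mathfrak L_{x,a}$ be the profile at that time, so that $\mathfrak t(x,a)=\int\mathfrak L_{x,a}$. This profile is a Brownian motion through $(x,a)$, reflected at zero between $x$ and the origin and absorbed elsewhere. The parts that start at $(x,a)$ and run away from the origin form the two independent coalescing systems of Theorem \ref{thm:RK}.

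Rescale space by $R$, height by $H$ and time by $\lambda=RH/\beta^2$. Then $T(x,a)=\int\Lambda_{x,a}$ for the walk as well, where we disregard the distant slope.

\emph{Convergence of inverse local times.} Let $x\geq0$ and $a>0$. For $0\leq y<x$, the ordering of lines gives, barring ties,
\[
\Lambda_{x,a}(y)>a'\quad\Longleftrightarrow\quad\Lambda_{y,a'}(x)<a .
\]
The same relation holds for $\mathfrak L$, where ties have probability zero. So $\Lambda_{x,a}(y)$ converges to $\mathfrak L_{x,a}(y)$, jointly with the lines of Theorem \ref{thm:RK}.

For $y<0$, the value $\Lambda_{x,a}(y)$ lies between $\Lambda_{0,a'}(y)$ and $\Lambda_{0,a''}(y)$ whenever $a'<\Lambda_{x,a}(0)<a''$. In the limit, the height $\mathfrak L_{x,a}(0)$ is independent of the left system. Two such lines from a fine grid of heights therefore agree at $y$ with high probability. We obtain joint convergence at any finite set of points $y$.

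With high probability $\Lambda_{x,a}\leq\Lambda_{0,a''}$ for large $a''$, and the latter line has tight height and support. Hence the integrals converge too. Thus any finite family of times $T(x,a)$ converges to the family $\mathfrak t(x,a)$, jointly with finitely many values of the lines.

\emph{Uniform convergence.} Fix $t,\gamma>0$. The times $\mathfrak t(x,a)$ with rational $(x,a)$ are dense, because the continuous local time increases at some rational point during any time interval. So we can choose finitely many points $(x,a)$, including $(0,0)$, with the following property. With probability at least $1-\gamma$, their times cut an interval containing $[0,t]$ into pieces on which $\X$ oscillates by less than $\gamma$. At the corresponding times $T(x,a)$, the rescaled walk is at $x+o(1)$. We must exclude long excursions of the walk within a piece.

Let $(x_1,a_1)$ and $(x_2,a_2)$ be two of the chosen points, and let $y\in\gamma(\Z+\frac14)$ with $y>x_1$. Suppose that $\mathfrak t(x_1,a_1)<\mathfrak t(x_2,a_2)$, and that $\X<y$ between these times. Then the two limiting profiles agree at $y$. Hence, for every $\delta>0$, we eventually have
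\[
\Lambda_{x_2,a_2}(y)\leq v+\delta,\qquad v:=\Lambda_{x_1,a_1}(y).
\]
The height $v$ is $\F_y$-measurable. If $y<0$, its limit is almost surely positive, being the value of a reflected Brownian motion. We apply (M) and Lemma \ref{lem:merge}, together with Lemma \ref{lem:absorb} if $y>0$. They show that $\Lambda_{x_1,a_1}$ and the line through $(y,v+2\delta)$ agree at $y+\gamma/2$, with probability tending to one as $\delta\to0$. On that event the walk does not visit $y+\gamma/2$ between the two times.

Only finitely many pairs of points and values of $y$ need to be considered, and excursions to the left are excluded in the same way. So, in a coupling that realises the convergence above, the rescaled walk stays within $C\gamma$ of $\X$ on $[0,t]$ with probability at least $1-2\gamma-o(1)$. Since $\gamma$ is arbitrary, the walk converges to $\X$. Lemma \ref{lem:coupling} gives the same limit for the polymer. \qed

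\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{lem:kernel}, and examples}\label{app:kernel}

By Assumption \ref{ass}, $\log\hat V$ is analytic and Lipschitz on a strip, and it is real on $\R$. On a narrower strip, therefore, $\operatorname{Re}\hat V(p+iy)\geq\frac12\hat V(p)$ and $|\hat V(p+iy)|\leq2\hat V(p)$. Shift the contour in the Fourier inversion formula. For $l=1,2$, the $j$-th derivative of the kernel with symbol $\hat V^le^{-2s\hat V}$ is at most
\[
Ce^{-c|x|}\int(1+|p|)^j\,\hat V(p)^le^{-s\hat V(p)}\dd p .
\]
On $|p|\leq\log^{C}(2+s)$, use $\hat V^le^{-s\hat V}\leq C(1+s)^{-l}$. On the complement, use the decay of $\hat V$. This proves the lemma. \qed

\medskip
For an example, let $V_0(x)=\frac32(1-|x|)_+^2$, so that $\hat V_0(p)=6(p-\sin p)/p^3$. This function is positive on $\R$, has a bounded logarithmic derivative on a strip, and is at most $\frac12$ for real $|p|\geq4$. Let $V$ be the density of $\sum_{j\geq1}j^{-\alpha}\xi_j$, where $\alpha>1$ and the $\xi_j$ are independent with density $V_0$. Then $V$ is even, unimodal and compactly supported, and $\hat V(p)=\prod_j\hat V_0(j^{-\alpha}p)$. The logarithmic derivative is bounded on a strip because $\sum j^{-\alpha}<\infty$. Moreover $|\hat V(p)|\leq Ce^{-c|p|^{1/\alpha}}$ there. So $V$ is smooth and satisfies Assumption \ref{ass}. The assumption is also preserved by dilation and convolution.

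\subsection{Proof of Lemma \ref{lem:coupling}}\label{app:coupling}

Observe the polymer at its successive moves between neighbouring points of $\eps\Z$. Let $\bar h$ be the potential that the lattice rule builds from this embedded path. Stop after $K^6\eps^{-2}$ steps, or when $\|\bar h'\|_\infty>\theta$, or when $\|h-\bar h\|_{C^1}>\eps^{2/3}$.

Until then the drift is bounded and $|h''|\leq K^C$. So the duration of a step has conditional mean $\eps^2(1+O(\eps))$, and exponential tails on the scale $\eps^2$. By martingale concentration, the two clocks, and the two potentials in $C^1$, differ by at most $\eps^{3/4}$ outside an event of negligible probability. The third stopping rule is therefore inactive.

The conditional probability of a step to the right is $\frac12(1-\eps\bar h'(x))+O(\eps^{5/3})$. The relative entropy of the stopped embedded path with respect to the walk is thus $O(K^6\eps^{-2}\eps^{10/3})$, which is negligible. By Pinsker's inequality the two paths can be coupled to agree. By Proposition \ref{prp:apriori}, the first two stopping rules are inactive until $\bar h(0)>K^2$. Finally, the modulus of continuity of a Brownian motion with bounded drift allows us to compare the two processes at equal times. \qed

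\begin{thebibliography}{KMMP26}
\small
\bibitem[APP83]{APP} D.~J. Amit, G. Parisi and L. Peliti. Asymptotic behavior of the ``true'' self-avoiding walk. \emph{Phys. Rev. B} \textbf{27} (1983), 1635--1645.

\bibitem[CG25]{CG} G. Cannizzaro and H. Giles. An invariance principle for the 2d weakly self-repelling Brownian polymer. \emph{Probab. Theory Related Fields} (2025).

\bibitem[DR92]{DR} R.~T. Durrett and L.~C.~G. Rogers. Asymptotic behavior of Brownian polymers. \emph{Probab. Theory Related Fields} \textbf{92} (1992), 337--349.

\bibitem[ETW10]{ETW} A. Erschler, B. T\'oth and W. Werner. Some locally self-interacting walks on the integers. arXiv:1011.1102.

\bibitem[GG25]{GG} H. Giles and L. Gr\"afner. Construction of the $1d$ self-repelling Brownian polymer. arXiv:2509.05286.

\bibitem[HTV12]{HTV} I. Horv\'ath, B. T\'oth and B. Vet\H{o}. Diffusive limits for ``true'' (or myopic) self-avoiding random walks and self-repellent Brownian polymers in $d\geq3$. \emph{Probab. Theory Related Fields} \textbf{153} (2012), 691--726.

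\bibitem[KMMP26]{KMMP} E. Kosygina, L. Mar\^ech\'e, T. Mountford and J. Peterson. Functional limit theorems for self-interacting random walks. arXiv:2610.28935.

\bibitem[KP25]{KP} E. Kosygina and J. Peterson. Convergence of rescaled ``true'' self-avoiding walks to the T\'oth--Werner ``true'' self-repelling motion. arXiv:2502.10960.

\bibitem[LST19]{LST} T. Lupu, C. Sabot and P. Tarr\`es. Inverting the Ray--Knight identity on the line. arXiv:1910.06836.

\bibitem[MT08]{MT} T. Mountford and P. Tarr\`es. An asymptotic result for Brownian polymers. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{44} (2008), 29--46.

\bibitem[NRW87]{NRW} J.~R. Norris, L.~C.~G. Rogers and D. Williams. Self-avoiding random walk: a Brownian motion model with local time drift. \emph{Probab. Theory Related Fields} \textbf{74} (1987), 271--287.

\bibitem[Sie76]{S} D. Siegmund. The equivalence of absorbing and reflecting barrier problems for stochastically monotone Markov processes. \emph{Ann. Probab.} \textbf{4} (1976), 914--924.

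\bibitem[TTV12]{TTV} P. Tarr\`es, B. T\'oth and B. Valk\'o. Diffusivity bounds for 1D Brownian polymers. \emph{Ann. Probab.} \textbf{40} (2012), 695--713.

\bibitem[T\'ot95]{T} B. T\'oth. The ``true'' self-avoiding walk with bond repulsion on $\Z$: limit theorems. \emph{Ann. Probab.} \textbf{23} (1995), 1523--1556.

\bibitem[TV11]{TV} B. T\'oth and B. Vet\H{o}. Continuous time `true' self-avoiding random walk on $\Z$. \emph{ALEA} \textbf{8} (2011), 59--75.

\bibitem[TW98]{TW} B. T\'oth and W. Werner. The true self-repelling motion. \emph{Probab. Theory Related Fields} \textbf{111} (1998), 375--452.
\end{thebibliography}

\end{document}
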